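\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\def\R{\mathbb R}
\def\H{\mathcal H}
\def\E{\mathcal E}
\def\p{\partial}
\def\n{\nabla}
\def\Om{\Omega}
\def\eps{\varepsilon}
\DeclareMathOperator{\sech}{sech}

\title{The Transversely Confined Polaron Revisited: Short Proofs of the Limiting Profile and of Uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Pekar functional with a harmonic trap $\Om(x_1^2+x_2^2)$. Wu and Zhang recently showed that, as $\Om\to+\infty$, its rescaled minimizers converge in $H^1(\R^3)\cap L^\infty(\R^3)$ to a Gaussian times a hyperbolic secant and are unique up to translation. We give a short, self-contained proof. It rests on a pointwise estimate for the Coulomb potential, a representation of the limiting energy as a sum of squares, and a midpoint identity for quartic functionals. The minimizer is never decomposed into transverse modes, and a rate of convergence comes out directly. We also reprove their results on existence, symmetry, the three-term energy expansion and uniqueness for small $\Om$.
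\end{abstract}

\section{Introduction}

In Pekar's model of a polaron, an electron is bound by the polarization that it induces in a crystal, so that its density attracts itself through the Coulomb potential. A strong magnetic field, or a strong trap in two directions, makes such a system almost one-dimensional. In the magnetic case, the energy asymptotics are due to Frank and Geisinger \cite{FG}, and Ghanta \cite{Gh} identified the limiting density in the presence of a nucleus. For partially trapped Schr\"odinger equations with local nonlinearities, see \cite{BBJV,HJ}.

The trapped Pekar model was analyzed by Wu and Zhang \cite{WZ}. Writing $x=(x_\perp,x_3)\in\R^2\times\R$, its energy is
\begin{equation*}
\E_\Om(u):=\|\n u\|_2^2+\Om\big\||x_\perp|u\big\|_2^2-\frac12D(u^2,u^2),\qquad
D(\rho,\sigma):=\iint\frac{\rho(x)\sigma(y)}{|x-y|}\,dxdy,
\end{equation*}
and the problem is
\begin{equation}\label{inf}
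E_\Om:=\inf\big\{\E_\Om(u):\ u\in\H,\ \|u\|_2=1\big\},
\end{equation}
where $\H$ is the subspace of $H^1(\R^3)$ on which $\|u\|_\H^2:=\|u\|_{H^1}^2+\||x_\perp|u\|_2^2$ is finite. For $\Om=0$ we replace $\H$ by $H^1(\R^3)$. Passing to $|u|$ does not raise the energy, so all functions below are real. A nonnegative minimizer is positive, by its Euler--Lagrange equation and Harnack's inequality.

Apart from the rate in \eqref{rate}, the theorems of this paper are those of \cite{WZ}. Our contribution is their proofs, which use no result from \cite{WZ}. We call $u\ge0$ \emph{symmetric} if it depends only on $|x_\perp|$ and $|x_3|$ and is nonincreasing in each of them.

\begin{Theorem}\label{T1}
Let $\Om>0$. Then \eqref{inf} has a minimizer, and every positive minimizer becomes symmetric after a translation in $x_3$.
\end{Theorem}

In \cite{WZ} this is obtained from concentration--compactness, the reflection method of \cite{LM} and unique continuation. We follow instead Lieb's treatment of the case $\Om=0$ \cite{Lieb}, applying his strict rearrangement inequality one line at a time.

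\begin{Theorem}\label{T2}
If $\Om>0$ is small enough, any two positive minimizers of \eqref{inf} differ by a translation in $x_3$.
\end{Theorem}

As in \cite{WZ}, this is a perturbation of the uniqueness and nondegeneracy known for $\Om=0$ \cite{Lieb,Len}. The next two theorems, on strong confinement, are the main ones.

\begin{Theorem}\label{T3}
Let $u_\Om$ be any positive minimizer of \eqref{inf}, translated so as to be symmetric, and put
\begin{align}
w_\Om(x)&:=\Om^{-\frac14}(\ln\Om)^{-\frac12}\,u_\Om\big(\Om^{-\frac14}x_\perp,(\ln\Om)^{-1}x_3\big),\label{scale}\\
W_0(x)&:=\frac1{4\sqrt\pi}\,e^{-|x_\perp|^2/2}\sech\frac{x_3}8.\nonumber
\end{align}
Then $w_\Om\to W_0$ in $H^1(\R^3)\cap L^\infty(\R^3)$ as $\Om\to+\infty$. More precisely, for large $\Om$,
\begin{equation}\label{rate}
\|w_\Om-W_0\|_\H+\|w_\Om-W_0\|_\infty^2\le C\,\frac{\ln\ln\Om}{\ln\Om}.
\end{equation}
\end{Theorem}

The proof in \cite{WZ}, like the energy analysis in \cite{FG}, splits $u_\Om$ into its lowest transverse mode and a remainder. The resulting Coulomb terms are then estimated separately for the energy, for the $H^1$-convergence and for the $L^\infty$-convergence. We replace all these estimates by Lemma \ref{kernel}, which holds on the whole of $\H$. It is a pointwise, bilinear variant of \cite[Proposition 2.1]{FG}, and its splitting according to the size of $x_3-y_3$ goes back to \cite{LSY}.

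The limiting energy is then written as a sum of squares by means of the cumulative mass in the $x_3$-direction (Lemma \ref{square}). We claim no novelty for this identity. The inequality it expresses is due to Sz.-Nagy \cite{Nagy}, the square is a mean-field version of the first-order equations satisfied by McGuire's ground state of the attractive $\delta$-gas \cite{McG}, and the cumulative mass is used for related sharp inequalities in \cite{BL}. Here the identity leads, through a first-order ODE, to a global stability inequality (Proposition \ref{stab}). This one inequality replaces the compactness, uniqueness and nondegeneracy theorems for the one-dimensional soliton that are invoked in \cite{WZ}.

\begin{Theorem}\label{T4}
If $\Om$ is large enough, any two positive minimizers of \eqref{inf} differ by a translation in $x_3$.
\end{Theorem}

For this, \cite{WZ} proves a uniform coercivity estimate for the linearization at $w_\Om$, mode by mode, and controls a Taylor remainder. We use an exact identity, which shows that a certain quadratic form is nonpositive at the midpoint of two minimizers. This is incompatible with stability unless they coincide, and the same argument gives Theorem \ref{T2}.

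The paper is arranged as follows. Section \ref{S2} contains the proof of Theorem \ref{T1}. The Coulomb estimate and the expansion of $E_\Om$ are in Section \ref{S3}. Theorems \ref{T3} and \ref{T4} are proved in Sections \ref{S4} and \ref{S5}, and Theorem \ref{T2} in Appendix \ref{App}. Throughout, $\langle\cdot,\cdot\rangle$ and orthogonality refer to $L^2$. From Section \ref{S3} on, the constants $c,C>0$ do not depend on $\Om$.

\section{Existence and Symmetry of Minimizers}\label{S2}

In this section we prove Theorem \ref{T1} by rearrangement. For $0\le u\in\H$, let $u^\flat$ be the symmetric decreasing rearrangement of $u$ in $x_\perp$ at fixed $x_3$, and let $u^\sharp$ be the one in $x_3$ at fixed $x_\perp$. We recall three standard facts.
\begin{itemize}
\item Both operations preserve $\|u\|_2$ and do not increase $\|\n u\|_2$ \cite[Theorem 8.2]{BS}.
\item The trap energy is unchanged by $\sharp$. It is strictly lowered by $\flat$ unless $u=u^\flat$, since the centered disc is the only minimizer of $\int|x_\perp|^2dx_\perp$ among sets of given area.
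\item Neither operation decreases $D(u^2,u^2)$, by Riesz's inequality \cite[Theorem 3.7]{LL} applied to each pair of slices.
\end{itemize}
Rearrangement preserves order, so $(u^\flat)^\sharp$ is symmetric. Hence \eqref{inf} has a symmetric minimizing sequence.

\begin{Lemma}\label{comp}
Let $\Om\ge0$. Every symmetric minimizing sequence $\{u_n\}$ of \eqref{inf} has a subsequence converging in $H^1(\R^3)$ to a minimizer.
\end{Lemma}

\noindent{\bf Proof.}
For normalized $u$ we have $\E_\Om(u)-2\sqrt\Om=q(u)-\frac12D(u^2,u^2)$, where
\[
q(u):=\|\n_\perp u+\sqrt\Om\,x_\perp u\|_2^2+\|\p_3u\|_2^2 .
\]
The normalized multiple of $\exp(-\frac12\sqrt\Om|x_\perp|^2-\delta^2|x|^2)$ has $q\le3\delta^2$ and $D\ge c\delta$. Taking $\delta$ small gives $e:=E_\Om-2\sqrt\Om<0$.

Hardy's inequality gives $D(u_n^2,u_n^2)\le2\|\n u_n\|_2$. Thus $\{u_n\}$ is bounded in the energy space, and a subsequence converges weakly to some $u$. By monotonicity in each coordinate, the mass of $u_n$ in a unit cube centered at $y$ is at most $C/|y|$. Together with Rellich's theorem, this shows that $\sup_y\|u_n-u\|_{L^2(B_1(y))}\to0$. By Lions' lemma \cite[Lemma 1.21]{Wil}, $u_n\to u$ in $L^{12/5}$, and so $D(u_n^2,u_n^2)\to D(u^2,u^2)$ by the Hardy--Littlewood--Sobolev inequality. Therefore $q(u)-\frac12D(u^2,u^2)\le e<0$, and $m:=\|u\|_2^2\in(0,1]$. Testing with $u/\sqrt m$, we get
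\[
e\le\frac{q(u)}m-\frac{D(u^2,u^2)}{2m^2}\le\frac em ,
\]
which forces $m=1$. So $u$ is a minimizer. Convergence of the energies then gives $\|\n u_n\|_2\to\|\n u\|_2$, and the convergence is strong. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{T1}.}
Existence follows from Lemma \ref{comp}. Let $u$ be a positive minimizer. Neither rearrangement can lower its energy, so $u=u^\flat$ and $D(u^2,u^2)=D((u^\sharp)^2,(u^\sharp)^2)$. Hence, for almost every $(x_\perp,y_\perp)$, equality holds in the one-dimensional Riesz inequality for $u^2(x_\perp,\cdot)$, $u^2(y_\perp,\cdot)$ and the kernel $s\mapsto(|x_\perp-y_\perp|^2+s^2)^{-1/2}$.

This kernel is strictly decreasing in $|s|$. By \cite[Theorem 3.9]{LL}, equality then holds only if the two functions are symmetric decreasing about a common point. A nonzero integrable function has at most one such center, so almost all slices have the same one. Moving it to $0$ gives $u=u^\flat=u^\sharp$. \qed

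\begin{Remark}\rm
The decrease is in fact strict, although we do not use this. The pair $(u,|x|^{-1}*u^2)$ solves an analytic elliptic system, so $u$ is real analytic \cite{Mor}. As $u>0$ vanishes at infinity, it cannot be constant on a segment.
\end{Remark}

\section{Asymptotics of $E_\Om$ as $\Om\to+\infty$}\label{S3}

The aim of this section is the following expansion, the analogue for a trap of \cite[Theorem 1.2]{FG}. Its proof also gives the a priori bound needed later.

\begin{Theorem}\label{T5}
As $\Om\to+\infty$,
\[
E_\Om=2\sqrt\Om-\frac{(\ln\Om)^2}{192}+\frac{(\ln\Om)(\ln\ln\Om)}{24}+O(\ln\Om).
\]
\end{Theorem}

We first rescale. Put
\[
\ell:=\ln\Om,\qquad\eps:=\ell\,\Om^{-\frac14},\qquad b:=\frac{\ln(1/\eps)}\ell=\frac14-\frac{\ln\ell}\ell ,
\]
and take $\Om$ so large that $\frac18\le b\le\frac14$; in particular $\eps<1$. Define
\begin{gather*}
T(w):=\|\n_\perp w+x_\perp w\|_2^2,\qquad q_\Om(w):=\eps^{-2}T(w)+\|\p_3w\|_2^2,\\
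K_\eps(x):=\big(\eps^2|x_\perp|^2+x_3^2\big)^{-\frac12},\qquad B_\Om(\rho,\sigma):=\frac1{2\ell}\int(K_\eps*\rho)\,\sigma\,dx .
\end{gather*}
If $u$ is normalized and $w$ is obtained from it as in \eqref{scale}, then $\|w\|_2=1$ and
\begin{equation}\label{J}
\E_\Om(u)=2\sqrt\Om+\ell^2J_\Om(w),\qquad J_\Om(w):=q_\Om(w)-B_\Om(w^2,w^2).
\end{equation}
Thus $w_\Om$ minimizes $J_\Om$ among normalized functions; we denote the minimum by $e_\Om$. Note that $T$ is the quadratic form of $A-2$, where $A:=-\Delta_\perp+|x_\perp|^2$, so that
\begin{equation}\label{norm}
\|w\|_\H^2=T(w)+\|\p_3w\|_2^2+3\|w\|_2^2 .
\end{equation}
Finally, we write $[\rho](t):=\int_{\R^2}\rho(y_\perp,t)\,dy_\perp$.

\begin{Lemma}\label{kernel}
For $0<\eps<1$ and $f,g\in\H$,
\[
K_\eps*(fg)(x)=2\ln(1/\eps)\,[fg](x_3)+R_1(x)-R_2(x),
\]
where, with an absolute constant $C$,
\[
|R_1(x)|\le C\|f\|_\H\|g\|_\H,\qquad|R_2(x)|\le C(1+|x_\perp|)\|f\|_\H\|g\|_\H ,
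\]
and $R_2\ge0$ if $f=g$.
\end{Lemma}

\noindent{\bf Proof.}
Let $\|f\|_\H=\|g\|_\H=1$, fix $x$, and put $r:=|x_\perp-y_\perp|$. Since $f(y_\perp,t)^2\le\int_\R|f\p_3f|\,dy_3$, every weight $\omega=\omega(y_\perp)\ge0$ satisfies
\begin{equation}\label{slice}
\big\|[\omega f^2]\big\|_\infty\le\|\omega f\|_2\|\p_3f\|_2 .
\end{equation}
We take $\omega=1$, $|y_\perp|$ and $r^{-1/2}$. For the last choice, note that $r^{-1}=\Delta_{y_\perp}r$, so that $\|r^{-1/2}f\|_2^2\le2\|f\|_2\|\n_\perp f\|_2$ by an integration by parts. The same bounds hold for $g$, and Cauchy--Schwarz gives
\begin{equation}\label{slice2}
\big\|\big[(1+|y_\perp|+r^{-\frac12})\,|fg|\big]\big\|_\infty\le C .
\end{equation}
Moreover $[fg]'=[g\p_3f]+[f\p_3g]$ is bounded in $L^2(\R)$ by \eqref{slice}, whence
\begin{equation}\label{holder}
\big|[fg](x_3+s)-[fg](x_3)\big|\le C|s|^{\frac12}.
\end{equation}

In the convolution write $y_3=x_3+s$, so that the kernel is $K=(\eps^2r^2+s^2)^{-1/2}$. The region $|s|>1$ contributes at most $\|fg\|_1\le1$. For $|s|<\eps$ we use $K\le(\eps|s|r)^{-1/2}$. By \eqref{slice2}, this region contributes at most $C\int_{-\eps}^\eps(\eps|s|)^{-1/2}ds=4C$. The remaining region contributes
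\[
\int_{\eps<|s|<1}\frac{[fg](x_3+s)}{|s|}\,ds-R_2,\qquad
R_2:=\int_{\eps<|s|<1}\int_{\R^2}\Big(\frac1{|s|}-K\Big)fg\,dy_\perp ds .
\]
By \eqref{holder}, the first term is $2\ln(1/\eps)[fg](x_3)+O(1)$. Finally,
\[
0\le\frac1{|s|}-K\le\frac{\eps(|x_\perp|+|y_\perp|)}{s^2}\qquad\text{and}\qquad\int_{|s|>\eps}\frac\eps{s^2}\,ds=2,
\]
so \eqref{slice2} gives the assertions on $R_2$. \qed

\medskip
Two consequences of Lemma \ref{kernel} will be used. Integrating against a second product, we obtain
\begin{equation}\label{four}
\Big|B_\Om(f_1f_2,f_3f_4)-b\int_\R[f_1f_2][f_3f_4]\,dt\Big|\le\frac C\ell\prod_{i=1}^4\|f_i\|_\H .
\end{equation}
Dropping $R_2$ and using \eqref{slice}, we obtain for $\|w\|_2=1$
\begin{equation}\label{U}
0\le U_w:=\frac1\ell K_\eps*w^2\le\frac12\|\p_3w\|_2+\frac C\ell\|w\|_\H^2 .
\end{equation}

We next complete the square in the local energy suggested by \eqref{four}.

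\begin{Lemma}\label{square}
Let $\beta>0$, $w\in\H$ with $\|w\|_2=1$, and $M_w(t):=\int_{-\infty}^t[w^2]\,ds-\frac12$. Then
\begin{equation}\label{sq}
\|\p_3w\|_2^2-\beta\int_\R[w^2]^2dt+\frac{\beta^2}{12}=\big\|\p_3w+\beta M_w(x_3)w\big\|_2^2 .
\end{equation}
Both \eqref{sq} and $T(w)$ vanish for $w=V_\beta:=\frac{\sqrt\beta}{2\sqrt\pi}\,e^{-|x_\perp|^2/2}\sech\frac{\beta x_3}2$.
\end{Lemma}

\noindent{\bf Proof.}
Expand the right side. Since $M_w'=[w^2]$, the cross term equals $\beta\int M_w[w^2]'dt=-\beta\int[w^2]^2dt$, and the last term equals $\beta^2\int_{-1/2}^{1/2}m^2dm=\beta^2/12$. The function $V_\beta$ is normalized and has $M_{V_\beta}(t)=\frac12\tanh\frac{\beta t}2$, which gives the last claim. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{T5}.}
By \eqref{four} and Lemma \ref{square}, $e_\Om\le J_\Om(V_b)\le-b^2/12+C/\ell$. On the other hand, \eqref{U} and \eqref{norm} show that every normalized $w$ satisfies
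\[
J_\Om(w)\ge q_\Om(w)-\frac12\|U_w\|_\infty\ge q_\Om(w)-\frac14q_\Om(w)^{\frac12}-\frac C\ell\big(q_\Om(w)+3\big).
\]
Hence, for large $\Om$,
\begin{equation}\label{apriori}
q_\Om(w_\Om)+\|w_\Om\|_\H^2\le C .
\end{equation}
Now \eqref{four} and \eqref{sq} give $e_\Om=J_\Om(w_\Om)\ge-b^2/12-C/\ell$. By \eqref{J},
\[
E_\Om=2\sqrt\Om+\ell^2e_\Om=2\sqrt\Om-\frac1{12}\Big(\frac\ell4-\ln\ell\Big)^2+O(\ell),
\]
and it remains to expand the square. \qed

\section{Limiting Profile of $u_\Om$ as $\Om\to+\infty$}\label{S4}

In this section we compare $J_\Om$ with the fixed functional
\begin{gather*}
J_*(w):=q_*(w)-B_*(w^2,w^2),\\
q_*(w):=T(w)+\|\p_3w\|_2^2,\qquad B_*(\rho,\sigma):=\frac14\int_\R[\rho][\sigma]\,dt .
\end{gather*}
For a bilinear form $B$ and a normed space $X$ of functions, let $\|B\|_X$ be the supremum of $|B(f_1f_2,f_3f_4)|$ over unit vectors $f_i\in X$. By \eqref{slice} and \eqref{four},
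\begin{equation}\label{compare}
q_\Om\ge q_*,\qquad\|B_*\|_\H<\infty,\qquad\|B_\Om-B_*\|_\H\le C\,\frac{\ln\ell}\ell .
\end{equation}
By Lemma \ref{square}, the minimum of $J_*$ among normalized functions is $e_*:=-\frac1{192}$, and it is attained at $V_{1/4}=W_0$. The following proposition makes this quantitative.

\begin{Proposition}\label{stab}
There is $c>0$ such that, for every $w\in\H$ that is even in $x_3$ and has $\|w\|_2=1$,
\[
J_*(w)-e_*\ge c\,\big\|w-\langle W_0,w\rangle W_0\big\|_\H^2 .
\]
\end{Proposition}

\noindent{\bf Proof.}
Put $M:=M_w$ and $F:=\p_3w+\frac14Mw$. By \eqref{sq}, $J_*(w)-e_*=T(w)+\|F\|_2^2$. Put also $M_0(t):=\frac12\tanh\frac t8$, which solves $M_0'+\frac14(M_0^2-\frac14)=0$.

\emph{Step 1. Replacing $M$ by $M_0$.} The function $h:=M'+\frac14(M^2-\frac14)$ vanishes at $\pm\infty$ and has $h'=2[wF]$. Hence $\|h\|_\infty\le\frac12\|h'\|_1\le\|F\|_2$. The difference $N:=M-M_0$ is odd and solves
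\[
N'+\tfrac14(M+M_0)N=h,\qquad N(0)=0 .
\]
On $[0,\infty)$ we have $M\ge0$, and $M_0$ is increasing. So, for $t\ge0$,
\[
|N(t)|\le\|F\|_2\int_0^t\exp\Big(-\frac14\int_0^{t-s}M_0\Big)ds\le\|F\|_2\int_0^\infty\sech\frac\tau8\,d\tau=4\pi\|F\|_2 .
\]
With $S:=\p_3+\frac14M_0(x_3)$ we have $Sw=F-\frac14Nw$, and therefore
\begin{equation}\label{Sw}
\|Sw\|_2\le(1+\pi)\|F\|_2 .
\end{equation}

\emph{Step 2. The linear problem.} On $L^2(\R)$, the kernel of $S$ is spanned by $\sech\frac t8$, and
\[
SS^*=-\p_t^2+\tfrac14M_0'+\tfrac1{16}M_0^2=-\p_t^2+\tfrac1{64}.
\]
As $S^*S$ and $SS^*$ have the same nonzero spectrum \cite{Deift}, that of $S^*S$ lies in $[\frac1{64},\infty)$. On $L^2(\R^2)$, the operator $A-2$ has spectrum $\{0,2,4,\dots\}$ and kernel spanned by $e^{-|x_\perp|^2/2}$. Thus $A-2+S^*S$ has kernel $\R W_0$ and spectral gap $\frac1{64}$.

For $z:=w-\langle W_0,w\rangle W_0$ this gives $\|z\|_2^2\le64\,(T(z)+\|Sz\|_2^2)$. Since $M_0$ is bounded, \eqref{norm} yields
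\[
\|z\|_\H^2\le C\big(T(z)+\|Sz\|_2^2\big)=C\big(T(w)+\|Sw\|_2^2\big),
\]
and \eqref{Sw} completes the proof. \qed

\subsection{Proof of Theorem \ref{T3}}

Write $w:=w_\Om$.

\emph{Convergence in $\H$.} Let $\alpha:=\langle W_0,w\rangle\in[0,1]$ and $z:=w-\alpha W_0$. Then $1-\alpha\le1-\alpha^2=\|z\|_2^2\le\|z\|_2$, so $\|w-W_0\|_\H\le C\|z\|_\H$. We apply Proposition \ref{stab}, and then use $q_*(w)\le q_\Om(w)$, $q_*(W_0)=q_\Om(W_0)$ and $J_\Om(w)\le J_\Om(W_0)$. This gives
\begin{align*}
c\|w-W_0\|_\H^2&\le J_*(w)-J_*(W_0)\\
&\le(B_\Om-B_*)(w^2,w^2)-(B_\Om-B_*)(W_0^2,W_0^2)\\
&=(B_\Om-B_*)\big((w-W_0)(w+W_0),\,w^2+W_0^2\big).
\end{align*}
By \eqref{compare} and \eqref{apriori}, we conclude that $\|w-W_0\|_\H\le C(\ln\ell)/\ell$.

\emph{Convergence in $L^\infty$.} The Euler--Lagrange equation for $w$ reads
\[
\big(\eps^{-2}(A-2)-\p_3^2\big)w=(U_w+\nu)w,\qquad\nu=q_\Om(w)-\int U_ww^2dx .
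\]
By \eqref{U} and \eqref{apriori}, its right side is bounded in $L^2$. The operators $A-2$ and $-\p_3^2$ are nonnegative and act in different variables, so replacing $\eps^{-2}$ by $1$ can only decrease the $L^2$-norm of the left side. Hence $\|(-\Delta+|x_\perp|^2)w\|_2\le C$. Integration by parts gives
\[
\big\|(-\Delta+|x_\perp|^2)f\big\|_2^2=\|\Delta f\|_2^2+\big\||x_\perp|^2f\big\|_2^2+2\big\||x_\perp|\n f\big\|_2^2-4\|f\|_2^2
\]
for $f$ in the operator core $C_c^\infty(\R^3)$. It follows that $\|w\|_{H^2}\le C$. Agmon's inequality $\|f\|_\infty^2\le C\|f\|_{H^1}\|f\|_{H^2}$, applied to $f=w-W_0$, now proves \eqref{rate}. \qed

\section{Uniqueness of Minimizers as $\Om\to+\infty$}\label{S5}

We derive Theorem \ref{T4} from a criterion that also covers small $\Om$. Consider any functional $J(u)=q(u)-B(u^2,u^2)$, where $q$ is a quadratic form and $B$ is a symmetric bilinear form. Suppose that $e:=\inf_{\|u\|_2=1}J(u)$ is finite. The homogeneous quartic
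\[
P(u):=\|u\|_2^2\,q(u)-B(u^2,u^2)-e\|u\|_2^4=\|u\|_2^4\big(J(u/\|u\|_2)-e\big)
\]
is nonnegative and vanishes at the minimizers. If $\langle s,z\rangle=0$ and $t\in\R$, expanding gives
\begin{equation}\label{mid}
P(s+tz)+P(s-tz)=2P(s)+2t^2G(s;z)+2t^4P(z),
\end{equation}
where, for arbitrary $s$ and $z$, we define
\[
G(s;z):=\|s\|_2^2\,q(z)+\|z\|_2^2\,q(s)-2e\|s\|_2^2\|z\|_2^2-2B(s^2,z^2)-4B(sz,sz).
\]
A subscript on $e$, $P$ or $G$ indicates the functional to which it belongs.

\begin{Lemma}\label{crit}
Let $X$ be a Hilbert space continuously embedded in $L^2(\R^3)$. Let $J_*$ be a functional as above, with $q_*$ bounded on $X$ and $\|B_*\|_X<\infty$. Assume that $W\in X$ is normalized and
\begin{equation}\label{coer}
G_*(W;z)\ge c\|z\|_X^2\qquad\text{for all }z\in X\text{ with }\langle W,z\rangle=0 .
\end{equation}
Let $J_n$ be such functionals on subspaces of $X$, with $q_n\ge q_*$, $\|B_n-B_*\|_X\to0$ and $e_n\to e_*$. If $u_n$ and $v_n$ are minimizers of $J_n$ that both converge to $W$ in $X$, then $u_n=v_n$ for large $n$.
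\end{Lemma}

\noindent{\bf Proof.}
The functions $s:=\frac12(u_n+v_n)$ and $z:=\frac12(u_n-v_n)$ are orthogonal. Taking $t=1$ in \eqref{mid}, we find
\[
G_n(s;z)=-P_n(s)-P_n(z)\le0 .
\]
Replacing $q_n$ by $q_*$ can only decrease $G_n(s;z)$. Replacing next $s,e_n,B_n$ by their limits $W,e_*,B_*$ changes it by $o(1)\|z\|_X^2$. Hence $G_*(W;z)\le o(1)\|z\|_X^2$.

On the other hand, $\langle W,z\rangle=\langle W-s,z\rangle=o(1)\|z\|_X$, and $G_*(W;\cdot)$ is a bounded quadratic form on $X$. So \eqref{coer} gives $G_*(W;z)\ge(c-o(1))\|z\|_X^2$. Thus $z=0$ for large $n$. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{T4}.}
Otherwise, by Theorem \ref{T1}, there are $\Om_n\to+\infty$ for which \eqref{inf} has two distinct symmetric minimizers. Let $X$ consist of the functions in $\H$ that are even in $x_3$. By Theorem \ref{T3}, both rescaled minimizers converge to $W_0$ in $X$.

Take $J_n=J_{\Om_n}$, and let $J_*$ be as in Section \ref{S4}. The hypotheses of Lemma \ref{crit} on $q_n$, $B_n$ and $e_n$ hold by \eqref{compare} and Theorem \ref{T5}. If $z\in X$ is orthogonal to $W_0$, Proposition \ref{stab} gives $P_*(W_0\pm tz)\ge ct^2\|z\|_\H^2$. We insert this in \eqref{mid} with $s=W_0$, divide by $2t^2$ and let $t\to0$. Since $P_*(W_0)=0$, this proves \eqref{coer}. By Lemma \ref{crit} the two minimizers agree for large $n$, a contradiction. \qed

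\appendix
\section{Appendix: Uniqueness as $\Om\searrow0$}\label{App}

Here we prove Theorem \ref{T2}, using two classical results on the untrapped problem. By Lieb \cite{Lieb}, $E_0$ has a nonnegative minimizer $Q$ that is unique up to translations; we take it radial. It solves
\[
-\Delta Q+\lambda Q=(|x|^{-1}*Q^2)Q,\qquad\lambda=\|\n Q\|_2^2-2E_0>0,
\]
and hence decays exponentially together with its derivatives. By Lenzmann \cite{Len}, the kernel of
\[
L_+z:=-\Delta z+\lambda z-(|x|^{-1}*Q^2)z-2\big(|x|^{-1}*(Qz)\big)Q
\]
is spanned by $\p_1Q,\p_2Q,\p_3Q$.

\medskip
\noindent{\bf Proof of Theorem \ref{T2}.}
Let $X:=\{u\in H^1(\R^3):u(-x)=u(x)\}$ and $W:=Q$. In this proof $J_*:=\E_0$, and $J_n:=\E_{\Om_n}$ on $X\cap\H$, where $\Om_n\searrow0$. Then $q_n\ge q_*$ and $B_n=B_*=\frac12D$. Any symmetric minimizers $u_n$ of $E_{\Om_n}$ satisfy
\[
E_0\le\E_0(u_n)\le E_{\Om_n}\le E_0+\Om_n\big\||x_\perp|Q\big\|_2^2 .
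\]
So $e_n\to e_*$, and $u_n\to Q$ in $H^1$ by Lemma \ref{comp} with $\Om=0$ and Lieb's theorem. In view of Theorem \ref{T1} and Lemma \ref{crit}, only \eqref{coer} remains to be checked.

We have $G_*(Q;z)=\langle z,L_+z\rangle$. By \eqref{mid}, this form is nonnegative on all $z\in H^1$ orthogonal to $Q$. Suppose that \eqref{coer} fails. Then there are $z_k\in X$ orthogonal to $Q$ with $\|\n z_k\|_2^2+\lambda\|z_k\|_2^2=1$ and $\langle z_k,L_+z_k\rangle\to0$. The two Coulomb terms of the form are weakly continuous on $H^1$, because $Q$ and $|x|^{-1}*Q^2$ decay. Hence a weak limit point $z\in X$ is nonzero, is orthogonal to $Q$, and has $\langle z,L_+z\rangle=0$. It therefore minimizes the form on $Q^\perp$, and $L_+z=\gamma Q$ for some $\gamma\in\R$.

Differentiating the equation of $\theta^2Q(\theta x)$ at $\theta=1$ shows that $R:=2Q+x\cdot\n Q$ satisfies $L_+R=-2\lambda Q$. Also $\langle R,Q\rangle=\frac12$. Consequently $\gamma/2=\langle L_+R,z\rangle=0$. So $z$ is a nonzero even element of $\ker L_+$, which contradicts Lenzmann's theorem. \qed

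\begin{thebibliography}{99}

\bibitem{BBJV} J. Bellazzini, N. Boussa\"id, L. Jeanjean and N. Visciglia, Existence and stability of standing waves for supercritical NLS with a partial confinement, Comm. Math. Phys. 353 (2017), 229--251.

\bibitem{BL} R. D. Benguria and M. Loss, Connection between the Lieb--Thirring conjecture for Schr\"odinger operators and an isoperimetric problem for ovals on the plane, Contemp. Math. 362 (2004), 53--61.

\bibitem{BS} F. Brock and A. Yu. Solynin, An approach to symmetrization via polarization, Trans. Amer. Math. Soc. 352 (2000), 1759--1796.

\bibitem{Deift} P. A. Deift, Applications of a commutation formula, Duke Math. J. 45 (1978), 267--310.

\bibitem{FG} R. L. Frank and L. Geisinger, The ground state energy of a polaron in a strong magnetic field, Comm. Math. Phys. 338 (2015), 1--29; arXiv:1303.2382.

\bibitem{Gh} R. Ghanta, Ground state of the polaron hydrogenic atom in a strong magnetic field, arXiv:1811.12325.

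\bibitem{HJ} Y. Hong and S. Jin, Uniqueness and orbital stability of standing waves for the nonlinear Schr\"odinger equation with a partial confinement, SIAM J. Math. Anal. 55 (2023).

\bibitem{Len} E. Lenzmann, Uniqueness of ground states for pseudorelativistic Hartree equations, Anal. PDE 2 (2009), 1--27.

\bibitem{Lieb} E. H. Lieb, Existence and uniqueness of the minimizing solution of Choquard's nonlinear equation, Stud. Appl. Math. 57 (1977), 93--105.

\bibitem{LL} E. H. Lieb and M. Loss, Analysis, 2nd ed., Amer. Math. Soc., Providence, 2001.

\bibitem{LSY} E. H. Lieb, J. P. Solovej and J. Yngvason, Asymptotics of heavy atoms in high magnetic fields: I. Lowest Landau band regions, Comm. Pure Appl. Math. 47 (1994), 513--591.

\bibitem{LM} O. Lopes and M. Mari\c s, Symmetry of minimizers for some nonlocal variational problems, J. Funct. Anal. 254 (2008), 535--592.

\bibitem{McG} J. B. McGuire, Study of exactly soluble one-dimensional $N$-body problems, J. Math. Phys. 5 (1964), 622--636.

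\bibitem{Mor} C. B. Morrey, On the analyticity of the solutions of analytic non-linear elliptic systems of partial differential equations I, Amer. J. Math. 80 (1958), 198--218.

\bibitem{Nagy} B. Sz.-Nagy, \"Uber Integralungleichungen zwischen einer Funktion und ihrer Ableitung, Acta Sci. Math. (Szeged) 10 (1941), 64--74.

\bibitem{Wil} M. Willem, Minimax Theorems, Birkh\"auser, Boston, 1996.

\bibitem{WZ} S. Wu and H. Zhang, Ground states of a transversely confined polaron: uniqueness and an explicit limiting profile, arXiv:2610.11936.

\end{thebibliography}

\end{document}
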